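\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,mathrsfs,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\mR}{\mathbb{R}}
\newcommand{\mS}{\mathbb{S}}
\newcommand{\mE}{\mathbb{E}}
\newcommand{\mP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\mfR}{\mathfrak{R}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sU}{\mathscr{U}}
\newcommand{\sZ}{\mathscr{Z}}
\newcommand{\bx}{\bm{x}}
\newcommand{\by}{\bm{y}}
\newcommand{\bu}{\bm{u}}
\newcommand{\bv}{\bm{v}}
\newcommand{\bw}{\bm{w}}
\newcommand{\bz}{\bm{z}}
\newcommand{\bs}{\bm{s}}
\newcommand{\be}{\bm{e}}
\newcommand{\br}{\bm{r}}
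\newcommand{\bN}{\bm{N}}
\newcommand{\btau}{{\bm{\tau}}}
\newcommand{\beps}{\bm{\varepsilon}}
\newcommand{\bzeta}{\bm{\zeta}}
\newcommand{\brho}{\bm{\rho}}
\newcommand{\bpsi}{\bm{\psi}}
\newcommand{\bGam}{\bm{\Gamma}}
\newcommand{\hGam}{\hat{\bm{\Gamma}}}
\newcommand{\that}{\hat{\bm{\theta}}}
\newcommand{\ttrue}{\bar{\theta}}
\newcommand{\pto}{\overset{p}{\rightarrow}}
\newcommand{\dto}{\overset{d}{\rightarrow}}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}

\title{Root-$M$ consistent inverse optimal control for discrete-time indefinite linear-quadratic systems with unknown noise and without persistent excitation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Inverse Optimal Control (IOC) asks for the objective function behind observed optimal trajectories. We study it for discrete-time finite-horizon indefinite linear-quadratic problems with a random planning horizon, process noise and observation noise. Zhang and Ringh gave a consistent convex estimator for this problem and conjectured that it is asymptotically normal. They require known noise covariances, a known control weight, controllability, and persistently exciting initial states. We work without any of these. If the $n\times n$ system matrix is invertible and the longest horizon is at least $n+2$, we show that noisy data with unknown noise statistics determine exactly as much of the cost as exact observations do. We then give an unconstrained convex quadratic program that estimates every identifiable linear functional of the cost from $M$ trajectories, at the optimal rate $M^{-1/2}$ and with a Gaussian limit. It needs only finite variances and identically distributed observation errors. The bound $n+2$ is sharp for every $n$, and singular system matrices are covered under an explicit condition that cannot be dropped. Finally, we settle the conjecture: for i.i.d.\ noises, the estimator of Zhang and Ringh is root-$M$ asymptotically normal if and only if both noises have finite fourth moments.
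\end{abstract}

\section{Introduction}\label{sec:intro}

An optimal controller is only as good as the objective it is given, and good objectives are hard to write down by hand. When an expert already performs the task well, the objective can be estimated from the expert's trajectories. This is the Inverse Optimal Control (IOC) problem, which goes back to Kalman \cite{kalman}.

The linear-quadratic case is the best understood. If the feedback gain is known, the weights can be found from linear matrix inequalities \cite{boyd}. If only trajectories are available, one can minimize the violation of the optimality conditions \cite{keshavarz}, but this is inconsistent for noisy data \cite{aswani}. Consistent estimators for discrete-time finite-horizon problems were given in \cite{zuh,yu,zr23} for observation noise and in \cite{zrjlh} for process noise. Our starting point is the work of Zhang and Ringh \cite{zr}, which allows both noises, an indefinite state weight, affine terms and a random horizon. Their main theorem \cite[Thm.~5.5]{zr} states that the solution of a semidefinite program converges in probability to the true cost as the number $M$ of trajectories grows.

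That theorem has several restrictions. Both noise covariances are inputs to the program and must be known exactly. The initial states must excite every direction, which excludes the common experiment in which all trials start at the same point. The control weight must be known, the system must be controllable, and its matrix $A$ must be invertible. Moreover, no rate is proved. On the basis of simulations, the rate $M^{-1/2}$ and asymptotic normality are conjectured in \cite[Sec.~6.2]{zr}.

Other work addresses neighbouring questions. Convex and consistent IOC is extended to discounted nonlinear systems in \cite{wrz}, with a known observation-noise distribution and an excitation assumption. Error bounds in continuous time with unknown dynamics are obtained in \cite{ynj}, for initial states of full rank and sub-Gaussian noise. Unknown noise parameters are fitted numerically in \cite{karg,liyu}; see also \cite{geadah}. The costs compatible with exact, possibly non-exciting observations of a receding-horizon controller are studied in \cite{jlf}. We know of no published result that determines what can be identified when the noise is unknown and the excitation is arbitrary, or that decides the conjecture.

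This paper makes three contributions.
\begin{enumerate}
\item We determine the set of costs compatible with the distribution of the data, for arbitrary excitation and unknown noise (Theorem~\ref{thm:ident}). If $A$ is invertible and the longest horizon $\nu$ is at least $n+2$, it is the same set as for exact observations. For singular $A$, the same holds for $\nu\ge\rank A+2$ under a condition that is generic for controllable systems. Neither condition can be removed (Section~\ref{sec:examples}).
\item We construct a convex estimator that uses no noise statistics, allows an unknown control weight, and is root-$M$ asymptotically normal for every identifiable linear functional (Theorem~\ref{thm:main}). It needs only second moments and identically distributed observation errors. We also give a finite-sample bound and show that the rate is optimal. If the control weight and the observation covariance are known, as in \cite{zr}, a variant is consistent for every identifiable linear functional with no condition on $A$, $\nu$ or the excitation (Theorem~\ref{thm:known}).
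\item We settle the conjecture of \cite{zr} for i.i.d.\ noises (Theorem~\ref{thm:sdp}). It is true if both noises have finite fourth moments, and false otherwise.
\end{enumerate}

Several of our tools come from econometrics. Estimating a cost from Euler equations with past observations as instruments is the method of Hansen and Singleton \cite{hs}. Lags and covariance restrictions are standard remedies for measurement error in panels \cite{gh,msw}. Exponential instruments go back to Bierens \cite{bierens}; see also \cite{cf}, and \cite{benmoshe} for characteristic functions in errors-in-variables regression. Our symmetry argument is in the spirit of pairwise differencing \cite{hp}. We add two steps. A dimension count shows that eliminating the unknown noise loses no information, whatever the excitation. The use of the \emph{sum} of observations from two trials as an instrument removes the need for fourth moments.

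Section~\ref{sec:formulation} states the problem, and Section~\ref{sec:forward} collects properties of the forward problem. Section~\ref{sec:ident} treats identifiability. The estimators are constructed and analyzed in Section~\ref{sec:algorithm}. Section~\ref{sec:examples} contains two counterexamples, and Section~\ref{sec:conclusion} concludes. The more technical proofs are in the Appendix.

\textit{Notation:} $\mS^n$ is the space of symmetric $n\times n$ matrices, with the Loewner order $\succeq$ and $\langle X,Y\rangle=\tr(XY)$. The pseudo-inverse, image and kernel of $X$ are $X^\dagger$, $\im X$ and $\ker X$. We write $s:t$ for $s,\ldots,t$, $e_i$ for the standard basis vectors, and $\one\{\cdot\}$ for indicators. Random elements are bold. Convergence in probability and in distribution are written $\pto$ and $\dto$, and $O_p$, $o_p$ have their usual meaning. Results of \cite{zr} are numbered as in its arXiv version.

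\section{Problem formulation}\label{sec:formulation}

We use the model of \cite{zr}, in which all trials are aligned to end at time $\nu\ge2$. A trial has a random initial state $\bar\bx\in\mR^n$ and a random horizon $\bN\in\{2,\ldots,\nu\}$, and it starts at time $\btau=\nu-\bN+1$. Given $(\bar\bx,\bN)$, the agent, who sees the state exactly, chooses a feedback that solves
\begin{equation}\label{eq:forward}
\begin{aligned}
\min\quad&\mE\Big[\sum_{t=\btau}^{\nu}\big(\tfrac12\bx_t^T\bar Q\bx_t+\bar q^T\bx_t\big)+\sum_{t=\btau}^{\nu-1}\tfrac12\bu_t^T\bar R\bu_t\;\Big|\;\bar\bx,\bN\Big]\\
\text{s.t.}\quad&\bx_{t+1}=A\bx_t+B\bu_t+d+\bw_t,\quad t=\btau:\nu-1,\qquad \bx_\btau=\bar\bx,
\end{aligned}
\end{equation}
where $\bu_t\in\mR^m$. The record of the trial consists of $\bN$ and
\[
\by_t=\bx_t+\bv_t,\qquad t=\btau:\nu .
\]
The controls are not observed. By convention, $\bx_t=\by_t=0$ for $t<\btau$.

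The candidate costs are given by a known injective affine map $\mR^p\ni\theta\mapsto(Q,q,R)\in\mS^n\times\mR^n\times\mS^m$. A bar marks quantities that belong to the true parameter $\ttrue$. The setting of \cite{zr} is $\theta=(Q,q)$ with $R=I$. We may also let all three weights be unknown and fix the scale by $\tr R=m$. If $R$ does not depend on $\theta$, we say that $R$ is known.

For a parameter $\theta$, put $P_\nu=Q$, $\eta_\nu=q$ and, for $t=\nu-1,\ldots,1$,
\begin{equation}\label{eq:riccati}
\begin{aligned}
\mfR_t&=R+B^TP_{t+1}B, & G_t&=I-B\mfR_t^{-1}B^TP_{t+1},\\
P_t&=Q+A^TP_{t+1}G_tA,\qquad & \eta_t&=q+(G_tA)^T(\eta_{t+1}+P_{t+1}d).
\end{aligned}
\end{equation}
The admissible parameters form the open set
\[
\sF=\{\theta\in\mR^p\mid R\succ0\text{ and }\mfR_t\succ0\text{ for }t=1:\nu-1\}.
\]
The matrix $Q$ may be indefinite. Under the assumptions of \cite{zr}, $\sF$ is exactly the set on which the forward problem is well-posed \cite[Prop.~3.4]{zr}. The next two assumptions are in force throughout.

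\begin{assumption}[System and cost]\label{ass:system}
$A$, $B$ and $d$ are known, $B$ has full column rank, $\mP(\bN=\nu)>0$, and $\ttrue\in\sF$.
\end{assumption}

\begin{assumption}[Independent noise]\label{ass:noise}
The random elements $(\bar\bx,\bN)$, $\bw_1,\ldots,\bw_{\nu-1}$, $\bv_1,\ldots,\bv_\nu$ are mutually independent and have finite second moments. The noises have mean zero, and $\cov(\bv_t)=\Sigma_v$ for all $t$.
\end{assumption}

Mutual independence is also how we read the white-noise assumption in \cite{zr}. None of the distributions or covariances is assumed known unless we say so. All covariances may be singular, and that of $\bw_t$ may depend on $t$. The last assumption is needed only when $\Sigma_v$ is unknown.

\begin{assumption}[Kernel and horizon]\label{ass:horizon}
The following conditions hold.
\begin{enumerate}[(a)]
\item $\big[(I+B\bar R^{-1}B^T\bar Q)\ker A\big]\cap\im A=\{0\}$.
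\item Either $\nu\ge\rank A+2$, or $\nu\ge3$ and $\cov(\bar\bx\mid\bN=\nu)\succ0$.
\end{enumerate}
\end{assumption}

In particular, Assumption~\ref{ass:horizon} holds whenever $A$ is invertible and $\nu\ge n+2$. In \cite{zr}, $A$ is invertible, $\nu\ge n+1$, and the excitation assumption implies $\cov(\bar\bx\mid\bN=N)\succ0$ for every $N$ of positive probability \cite[Lem.~4.2]{zr}. Thus Assumption~\ref{ass:horizon} covers all cases treated there except $n=1$, $\nu=2$. In that case, consistent estimation with unknown noise is impossible (Section~\ref{subsec:ex1}).

\begin{problem}[Linear-quadratic IOC with unknown noise]
Given the records of $M$ independent and identically distributed trials, decide which linear functionals $a^T\ttrue$ can be estimated consistently, and estimate them at the best possible rate by convex optimization.
\end{problem}

\section{Forward problem analysis}\label{sec:forward}

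\subsection{Necessary and sufficient conditions for optimality at the visited states}

For $\theta\in\sF$, dynamic programming gives the optimal feedback
\[
\pi_t(x)=-\mfR_t^{-1}B^T\big(P_{t+1}(Ax+d)+\eta_{t+1}\big);
\]
cf.\ \cite[Thm.~3.1]{zr}. By completion of squares, the noise-free cost from state $x$ at time $t$ equals a constant plus $\frac12\sum_{s\ge t}\|\mfR_s^{1/2}(u_s-\pi_s(x_s))\|^2$. It is therefore a strictly convex quadratic function of $u_{t:\nu-1}$, and its minimizer is generated by $\pi_{t:\nu-1}$.

The true closed loop is $\bx_{t+1}=F_t\bx_t+f_t+\bw_t$, where $F_t=\bar G_tA$ and $f_t=d+B\bar\pi_t(0)$. Let $\chi_{s|t}(x)$ be the state at time $s\ge t$ of the noise-free closed loop that starts from $x$ at time $t$. For $\theta\in\mR^p$, define
\begin{equation}\label{eq:h}
h_t(\theta;x)=R\,\bar\pi_t(x)+\sum_{s=t+1}^{\nu}(A^{s-t-1}B)^T\big(Q\chi_{s|t}(x)+q\big).
\end{equation}
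This function is affine in $\theta$. It is also affine in $x$, and depends on $x$ only through $Ax$. Hence
\begin{equation}\label{eq:L}
h_t(\theta;x)=L_t(\theta)Ax+l_t(\theta)
\end{equation}
for some matrix $L_t(\theta)$ and vector $l_t(\theta)$. We define the affine subspace
\[
\sA=\{\theta\in\mR^p\mid h_t(\theta;\bx_t)=0\text{ a.s.\ on }\{\btau\le t\},\ t=1:\nu-1\}.
\]

\begin{lemma}[Optimality at the visited states]\label{lem:foc}
A parameter $\theta\in\sF$ belongs to $\sA$ if and only if $\pi_t(\bx_t)=\bar\pi_t(\bx_t)$ a.s.\ on $\{\btau\le t\}$ for $t=1:\nu-1$. Moreover, $h_t(\ttrue;\cdot)\equiv0$.
\end{lemma}

\begin{proof}
Consider the noise-free $\theta$-cost from $x$ at time $t$, at the controls $u_s=\bar\pi_s(\chi_{s|t}(x))$, $s=t:\nu-1$. Its gradient with respect to $u_s$ is $h_s(\theta;\chi_{s|t}(x))$. By strict convexity,
\begin{equation}\label{eq:equiv}
h_s(\theta;\chi_{s|t}(x))=0\ \text{ for }s=t:\nu-1
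\iff
(\pi_s-\bar\pi_s)(\chi_{s|t}(x))=0\ \text{ for }s=t:\nu-1 .
\end{equation}
Taking $\theta=\ttrue$ proves the last claim.

On $\{\btau\le t\}$ we have $\mE[\bx_s\mid\bN,\bx_t]=\chi_{s|t}(\bx_t)$ for $s\ge t$. So if an affine function vanishes at $\bx_s$ a.s.\ on $\{\btau\le s\}$, then it vanishes at $\chi_{s|t}(\bx_t)$ a.s.\ on $\{\btau\le t\}$. If $\theta\in\sA$, we apply this to the functions $h_s(\theta;\cdot)$. The left side of \eqref{eq:equiv} then holds at $x=\bx_t$, and the case $s=t$ of the right side gives $\pi_t(\bx_t)=\bar\pi_t(\bx_t)$. For the converse, we apply it to the functions $\pi_s-\bar\pi_s$.
\end{proof}

In particular, $\sA=\ttrue+\sU$ for a linear subspace $\sU$. We write $\Pi$ for the orthogonal projection onto $\sU^\perp$, and $\theta^\circ=\Pi\ttrue$ for the point of $\sA$ of least norm. The distance from $\theta$ to $\sA$ is $\|\Pi(\theta-\ttrue)\|$.

\subsection{Rank properties of the closed-loop matrices}

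\begin{lemma}\label{lem:injective}
The matrices $\bar G_t$ are invertible. Under Assumption~\ref{ass:horizon}(a), $A\bar G_t$ is injective on $\im A$ for $t=1:\nu-1$.
\end{lemma}

\begin{proof}
Multiplying out shows that $(I+B\bar R^{-1}B^T\bar P_{t+1})\bar G_t=I$. Let $z\in\im A$ and suppose that $k=\bar G_tz$ lies in $\ker A$. By \eqref{eq:riccati}, $\bar P_{t+1}k=\bar Qk$. Hence $z=(I+B\bar R^{-1}B^T\bar Q)k$, and the assumption gives $z=0$.
\end{proof}

\begin{proposition}[Genericity]\label{prop:generic}
Suppose that $\rank[A\ B]=n$, as is the case if $(A,B)$ is controllable. For each $\bar R\succ0$, Assumption~\ref{ass:horizon}(a) holds for all $\bar Q\in\mS^n$ outside the zero set of a nonzero polynomial.
\end{proposition}

\begin{proof}
See the Appendix.
\end{proof}

\section{Identifiability analysis without persistent excitation}\label{sec:ident}

The function $h_t$ involves the unknown closed loop. Its observable counterpart is the Euler residual
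\begin{equation}\label{eq:residual}
\beps_t(\theta)=RB^\dagger(\by_{t+1}-A\by_t-d)+\sum_{s=t+1}^{\nu}(A^{s-t-1}B)^T(Q\by_s+q),
\end{equation}
which is affine in $\theta$. On $\{\btau\le t\}$ we have $\by_{t+1}-A\by_t-d=B\bar\pi_t(\bx_t)+\bw_t+\bv_{t+1}-A\bv_t$, and $\bx_s-\chi_{s|t}(\bx_t)$ is a linear combination of $\bw_{t:s-1}$. Since $B^\dagger B=I$, it follows that
\begin{equation}\label{eq:decomp}
\beps_t(\theta)=h_t(\theta;\bx_t)+\bzeta_t(\theta)-RB^\dagger A\bv_t\qquad\text{on }\{\btau\le t\},
\end{equation}
where $\bzeta_t(\theta)$ is a linear combination of $\bw_{t:\nu-1}$ and $\bv_{t+1:\nu}$ with deterministic coefficients. Thus $\bzeta_t(\theta)$ is centered and independent of $(\bN,\bx_{1:t},\bv_{1:t})$.

The last term in \eqref{eq:decomp} makes $\beps_t$ correlated with $\by_t$. Using only earlier observations as instruments avoids this bias, but ignores the directions that are first excited at time $t$. We recover them from the fact that the bias is the same at all times. Call a pair $(N,t)$ \emph{active} if $\mP(\bN=N)>0$ and $\nu-N+1\le t\le\nu-1$. Write $\mE_N$ and $\cov_N$ for moments conditional on $\bN=N$.

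\begin{proposition}[Moment characterization]\label{prop:moments}
Every $\theta\in\sA$ satisfies, for all active $(N,t)$,
\begin{subequations}\label{eq:moments}
\begin{align}
\mE_N[\beps_t(\theta)]&=0,\label{eq:m1}\\
\cov_N(\beps_t(\theta),\by_{t-1})&=0,\label{eq:m2}\\
\cov_N(\beps_t(\theta),\by_t)&=\cov_\nu(\beps_1(\theta),\by_1).\label{eq:m3}
\end{align}
\end{subequations}
Under Assumption~\ref{ass:horizon}, every $\theta\in\mR^p$ that satisfies these equations belongs to $\sA$.
\end{proposition}

\begin{proof}
Let $\Sigma_t^N=\cov_N(\bx_t)$ and $L_t=L_t(\theta)$. By \eqref{eq:L} and \eqref{eq:decomp}, we have $\mE_N[\beps_t]=\mE_N[h_t(\theta;\bx_t)]$ and
\begin{equation}\label{eq:covs}
\cov_N(\beps_t,\by_{t-1})=L_tA\cov_N(\bx_t,\bx_{t-1}),\qquad
\cov_N(\beps_t,\by_t)=L_tA\Sigma_t^N-RB^\dagger A\Sigma_v .
\end{equation}
If $\theta\in\sA$, then $L_tA\bx_t=-l_t(\theta)$ a.s.\ given $\bN=N$, and \eqref{eq:moments} follows.

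Conversely, suppose that \eqref{eq:moments} holds. By \eqref{eq:m3} and \eqref{eq:covs}, there is one matrix $\Lambda$ such that
\[
L_tA\Sigma_t^N=\Lambda\qquad\text{for all active }(N,t).
\]
We claim that $\Lambda=0$. Consider the subspaces $\sZ_t=\im(A\Sigma_t^\nu)$ of $\im A$. If $\sZ_1=\{0\}$, then $\Lambda=L_1A\Sigma_1^\nu=0$. So let $\sZ_1\ne\{0\}$. From $\Sigma_t^\nu=F_{t-1}\Sigma_{t-1}^\nu F_{t-1}^T+\cov(\bw_{t-1})$ we get
\begin{equation}\label{eq:chain}
\sZ_t\supset\im(AF_{t-1}\Sigma_{t-1}^\nu)=A\bar G_{t-1}\sZ_{t-1},\qquad t=2:\nu-1 .
\end{equation}
By Lemma~\ref{lem:injective}, the right side has the dimension of $\sZ_{t-1}$. Therefore
\[
1\le\dim\sZ_1\le\dim\sZ_2\le\cdots\le\dim\sZ_{\nu-1}\le\rank A .
\]
If $\nu\ge\rank A+2$, two consecutive dimensions are equal. If $\nu\ge3$ and $\Sigma_1^\nu\succ0$, the first two are equal. In both cases \eqref{eq:chain} is an equality for some $t\in\{2,\ldots,\nu-1\}$. By \eqref{eq:m2} and \eqref{eq:covs}, $L_tAF_{t-1}\Sigma_{t-1}^\nu=0$. Hence $L_t$ vanishes on $\sZ_t$ for this $t$, and $\Lambda=L_tA\Sigma_t^\nu=0$.

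For every active $(N,t)$, the vector $h_t(\theta;\bx_t)$ now has conditional covariance $\Lambda(L_tA)^T=0$. Its conditional mean is zero by \eqref{eq:m1}. Thus $\theta\in\sA$.
\end{proof}

The \emph{identified set} consists of all $\theta\in\sF$ that produce the true distribution of the record for some choice of distributions obeying Assumption~\ref{ass:noise}.

\begin{theorem}[Identified set]\label{thm:ident}
\begin{enumerate}[(i)]
\item Every $\theta\in\sA\cap\sF$ generates from $(\bar\bx,\bN,\bw_{1:\nu-1})$ a.s.\ the same states and controls as $\ttrue$. Consequently, if $a\notin\sU^\perp$, no estimator of $a^T\theta$ is consistent on a neighbourhood of $\ttrue$. This remains so if the initial and noise distributions are known and the states and controls are observed exactly.
\item Under Assumption~\ref{ass:horizon}, the identified set equals $\sA\cap\sF$.
\end{enumerate}
\end{theorem}

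\begin{proof}
The first claim of (i) follows from Lemma~\ref{lem:foc} by induction on $t$. If $a\notin\sU^\perp$, choose $\Delta\in\sU$ with $a^T\Delta\ne0$. Since $\sF$ is open, $\ttrue+s\Delta\in\sA\cap\sF$ for small $s$. These parameters give the same data and different values of $a^T\theta$.

By (i), the identified set contains $\sA\cap\sF$. Conversely, let $\theta$ be the true parameter of another model with the same distribution of the record. The first part of Proposition~\ref{prop:moments} does not use Assumption~\ref{ass:horizon}, so $\theta$ satisfies \eqref{eq:moments} in that model. These equations depend only on the distribution of the record, so they also hold in the original model. The second part of the proposition gives $\theta\in\sA$.
\end{proof}

We therefore call $a^T\theta$ \emph{identifiable} if $a\in\sU^\perp$. The whole cost is identifiable when $\sU=\{0\}$. Case (a) below is the situation of \cite[Prop.~4.1]{zr}. In cases (b) and (c), all trials may start at the same point.

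\begin{proposition}[Identifiability of the whole cost]\label{prop:point}
Let $R$ be known, $A$ invertible and $(A,B)$ controllable. Then $\sU=\{0\}$ in each of the following cases:
\begin{enumerate}[(a)]
\item $\cov_\nu(\bar\bx)\succ0$ and $\nu\ge n+1$;
\item $\cov(\bw_1)\succ0$ and $\nu\ge n+2$;
\item $\im B\subset\im\cov(\bw_t)$ for all $t$, and $\nu\ge2n+1$.
\end{enumerate}
\end{proposition}

\begin{proof}
See the Appendix.
\end{proof}

\section{The IOC algorithm}\label{sec:algorithm}

\subsection{Construction from pairs of trials}\label{subsec:construction}

The equations \eqref{eq:moments} are affine in $\theta$. However, the sample version of \eqref{eq:m3} contains the products $\bv_t\bv_t^T$, whose variance may be infinite. We replace it by a condition with bounded instruments.

Take two independent trials and mark the second by a prime. Let $J$ be the set of triples $(N,t,i)$ with $N=2:\nu$, $t=\nu-N+1:\nu-1$ and $i=1,2$. To each $j\in J$ we attach a residual $\brho_j$ and an instrument $\bz_j$:
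\begin{equation}\label{eq:rho}
\begin{aligned}
\brho_{N,t,1}(\theta)&=\one\{\bN=N\}\,\beps_t(\theta), & \bz_{N,t,1}&=\by_{t-1},\\
\brho_{N,t,2}(\theta)&=\one\{\bN=N,\ \bN'=\nu\}\,\big(\beps_t(\theta)-\beps_1'(\theta)\big),\qquad & \bz_{N,t,2}&=\by_t+\by_1' .
\end{aligned}
\end{equation}
Let $\mu$ be the standard Gaussian measure on $\mR^n$, and regard $\mathbb H=L^2(\mu;\mathbb C^m)^J$ as a real Hilbert space. Define the random affine map $\bpsi:\mR^p\to\mathbb H$ by
\begin{equation}\label{eq:psi}
\bpsi(\theta)=\big(\omega\mapsto\brho_j(\theta)\exp(\mathrm i\,\omega^T\bz_j)\big)_{j\in J}.
\end{equation}
Since $\|\bpsi(\theta)\|^2=\sum_j\|\brho_j(\theta)\|^2$, Assumption~\ref{ass:noise} gives $\mE\|\bpsi(\theta)\|^2<\infty$ for every $\theta$.

\begin{lemma}\label{lem:zero}
Let Assumption~\ref{ass:horizon} hold, and let $\bv_1,\ldots,\bv_\nu$ be identically distributed. Then $\mE\bpsi(\theta)=0$ if and only if $\theta\in\sA$.
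\end{lemma}

\begin{proof}
Let $\theta\in\sA$. By \eqref{eq:decomp}, $\brho_{N,t,1}=\one\{\bN=N\}(\bzeta_t-RB^\dagger A\bv_t)$. The second factor is centered and independent of $(\bN,\by_{t-1})$, so this component of $\mE\bpsi$ vanishes. Next,
\[
\brho_{N,t,2}=\one\{\bN=N,\ \bN'=\nu\}\big(\bzeta_t-\bzeta_1'-RB^\dagger A(\bv_t-\bv_1')\big),
\]
and $\bz_{N,t,2}=\bx_t+\bx_1'+\bv_t+\bv_1'$ on the event in the indicator. The term $\bzeta_t-\bzeta_1'$ is centered and independent of $(\bN,\bN',\bx_t,\bx_1',\bv_t,\bv_1')$. Exchanging $\bv_t$ and $\bv_1'$ preserves the distribution of this tuple and the value of the instrument, but changes the sign of $\bv_t-\bv_1'$. So this component vanishes as well.

Conversely, let $\mE\bpsi(\theta)=0$. The functions $\omega\mapsto\mE[\brho_j\exp(\mathrm i\,\omega^T\bz_j)]$ are continuously differentiable, because $\mE[\|\brho_j\|\|\bz_j\|]<\infty$. Hence they vanish everywhere. Their values and derivatives at $0$ give $\mE\brho_j=0$ and $\mE[\brho_j\bz_j^T]=0$. For $i=1$, these equations are \eqref{eq:m1} and \eqref{eq:m2}. For $i=2$ and active $(N,t)$, independence of the trials and \eqref{eq:m1} give
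\[
\mE[\brho_j\bz_j^T]=\mP(\bN=N)\,\mP(\bN=\nu)\big(\cov_N(\beps_t,\by_t)-\cov_\nu(\beps_1,\by_1)\big).
\]
So \eqref{eq:m3} holds, and Proposition~\ref{prop:moments} gives $\theta\in\sA$.
\end{proof}

Now group the $M$ trials into $K=\lfloor M/2\rfloor$ disjoint pairs, and let $(\brho_j^k,\bz_j^k)$ be the quantities \eqref{eq:rho} for pair $k$. Our estimator is
\begin{equation}\label{eq:estimator}
\that_M=\arg\min_{\theta\in\mR^p}\ \frac1{K^2}\sum_{j\in J}\sum_{k,l=1}^K\brho_j^k(\theta)^T\brho_j^l(\theta)\exp\big(-\tfrac12\|\bz_j^k-\bz_j^l\|^2\big)+K^{-3/4}\|\theta\|^2 .
\end{equation}
Since $\int\exp(\mathrm i\,\omega^Tz)\,d\mu(\omega)=\exp(-\|z\|^2/2)$, the first term is the squared norm of the sample mean of $\bpsi(\theta)$. Thus \eqref{eq:estimator} is a strictly convex quadratic program.

\subsection{Consistency and convergence rate}\label{subsec:rate}

We need a general fact about regularized least squares. It does not require the population equations to have a unique solution.

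\begin{lemma}\label{lem:ridge}
Let $\bpsi(\theta)=\bGam\theta-\bm g$ be any integrable random affine map from $\mR^p$ to a separable real Hilbert space. Suppose that $\mE\bpsi$ has zero set $\sA$, and that $\mE\|\bGam\Delta\|^2<\infty$ for all $\Delta\in\sU$. Put $\Gamma=\mE\bGam$. Let $\hat\bpsi$ be the mean of $K$ independent copies of $\bpsi$, and let $\that$ minimize $\|\hat\bpsi(\theta)\|^2+K^{-3/4}\|\theta\|^2$.
\begin{enumerate}[(i)]
\item $\Pi(\that-\ttrue)\pto0$ as $K\to\infty$.
\item If $\mE\|\bpsi(\theta^\circ)\|^2<\infty$, then $\that\pto\theta^\circ$ and $\sqrt K\,\Pi(\that-\ttrue)\dto\mathcal N\big(0,\cov(\Gamma^\dagger\bpsi(\theta^\circ))\big)$.
\item Suppose that $\sU\ne\mR^p$ and $V=\mE[\|\bGam\|_{\mathrm{HS}}^2+\|\bm g\|^2]<\infty$, where $\|\cdot\|_{\mathrm{HS}}$ is the Hilbert--Schmidt norm. Let $\sigma$ be the least nonzero singular value of $\Gamma$, and let $b=(1+\|\theta^\circ\|^2)^{1/2}$. If $0<\delta<1$ and $K\ge(V/\delta)^4$, then with probability at least $1-\delta$,
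\begin{equation}\label{eq:finite}
\|\Pi(\that-\ttrue)\|\le\sqrt2\,b\Big(\frac1\sigma\sqrt{\frac{V}{\delta K}}+\frac{2}{\sigma^2K^{3/4}}\Big).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
See the Appendix.
\end{proof}

The following is our main result. In it, $\Gamma$, $V$ and $\sigma$ refer to the map \eqref{eq:psi}.

\begin{theorem}[Root-$M$ consistency with unknown noise]\label{thm:main}
Let Assumptions~\ref{ass:system}, \ref{ass:noise} and \ref{ass:horizon} hold, and let $\bv_1,\ldots,\bv_\nu$ be identically distributed. Then the estimator \eqref{eq:estimator} satisfies $\that_M\pto\theta^\circ$ and
\[
\sqrt M\,\Pi(\that_M-\ttrue)\dto\mathcal N\big(0,\,2\cov(\Gamma^\dagger\bpsi(\theta^\circ))\big).
\]
Hence, for each $a\in\mR^p$, either $\sqrt M\,a^T(\that_M-\ttrue)$ has a centered Gaussian limit, or no estimator of $a^T\theta$ is consistent near $\ttrue$, even from exact observations. If $\sU=\{0\}$, then $\sqrt M(\that_M-\ttrue)$ is asymptotically normal. Moreover, unless $\sU=\mR^p$, the bound \eqref{eq:finite} holds with probability at least $1-\delta$ whenever $K=\lfloor M/2\rfloor\ge(V/\delta)^4$.
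\end{theorem}

\begin{proof}
By Lemma~\ref{lem:zero}, $\mE\bpsi$ has zero set $\sA$. Since $\mE\|\bpsi(\theta)\|^2<\infty$ for every $\theta$, we have $V<\infty$. So all parts of Lemma~\ref{lem:ridge} apply, and $M/K\to2$. If $a\in\sU^\perp$, then $a^T=a^T\Pi$. Otherwise Theorem~\ref{thm:ident}(i) applies.
\end{proof}

The usual median device \cite{ny} improves the dependence on $\delta$ in \eqref{eq:finite}. The resulting order is the best possible in both $M$ and $\delta$.

\begin{proposition}[Optimal rate]\label{prop:rate}
Under the assumptions of Theorem~\ref{thm:main}, let $a\in\sU^\perp$ be a unit vector. There are $c,C>0$ such that the following holds for all $0<\delta\le1/8$ and $M\ge C\log(1/\delta)$, with $r=\sqrt{\log(1/\delta)/M}$.
\begin{enumerate}[(i)]
\item Apply \eqref{eq:estimator} to each of $\ell=\lceil8\log(1/\delta)\rceil$ disjoint blocks of $\lfloor M/(2\ell)\rfloor$ pairs. With probability at least $1-\delta$, the median of the $\ell$ estimates of $a^T\ttrue$ has error at most $Cr$.
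\item Suppose that $\bv_t\sim\mathcal N(0,\Sigma_v)$ with $\Sigma_v\succ0$, and keep the initial and noise distributions fixed. Under one of the parameters $\ttrue$ and $\ttrue+2cra$, any estimator of $a^T\theta$ has error at least $cr$ with probability at least $\delta$.
\end{enumerate}
\end{proposition}

\begin{proof}
See the Appendix.
\end{proof}

\begin{remark}
If the $\bv_t$ only share an unknown covariance, replace the exponential in \eqref{eq:psi} by the row vector $(1,\bz_j^T)$. The computation in the second half of the proof of Lemma~\ref{lem:zero} shows that $\mE\bpsi(\theta)=0$ is then equivalent to \eqref{eq:moments}. Under Assumption~\ref{ass:horizon}, Lemma~\ref{lem:ridge}(i) gives consistency if $\sU=\{0\}$. If $\mE\|\bv_t\|^4<\infty$ for all $t$, then $\bpsi$ is square integrable on $\sA$ by \eqref{eq:decomp}, and Lemma~\ref{lem:ridge}(ii) applies for any $\sU$.
\end{remark}

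When $R$ and $\Sigma_v$ are known, the bias in \eqref{eq:covs} can be subtracted, and Assumption~\ref{ass:horizon} is not needed. For a single trial, define
\begin{equation}\label{eq:psi0}
\bpsi^0(\theta)=\Big(\one\{\btau\le t\}\big[\,\beps_t(\theta)\by_t^T+RB^\dagger A\Sigma_v,\ \ \beps_t(\theta)\,\big]\Big)_{t=1:\nu-1},
\end{equation}
with the Frobenius norm. Let $\that_M^0$ be the estimator of Lemma~\ref{lem:ridge} for this map, with $K=M$.

\begin{theorem}[Known observation covariance]\label{thm:known}
Let only Assumptions~\ref{ass:system} and \ref{ass:noise} hold, and let $R$ and $\Sigma_v$ be known. Then $\Pi(\that_M^0-\ttrue)\pto0$, so every identifiable functional is estimated consistently. If $\mE\|\bv_t\|^4<\infty$ for all $t$, then $\sqrt M\,\Pi(\that^0_M-\ttrue)$ has a centered Gaussian limit.
\end{theorem}

\begin{proof}
The map \eqref{eq:psi0} is integrable. By \eqref{eq:decomp}, the $t$th component of its mean is
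\[
\mE\big[\one\{\btau\le t\}\,h_t(\theta;\bx_t)\,(\bx_t^T,1)\big].
\]
Since $h_t$ is affine in $x$, this vanishes if and only if $\mE[\one\{\btau\le t\}\|h_t(\theta;\bx_t)\|^2]=0$. So the zero set is $\sA$. For $\Delta\in\sU$, since $R$ is known, the $t$th component of $\bpsi^0(\ttrue+\Delta)-\bpsi^0(\ttrue)$ is
\[
\big(\bzeta_t(\ttrue+\Delta)-\bzeta_t(\ttrue)\big)\cdot\one\{\btau\le t\}(\by_t^T,1).
\]
This is a product of independent square-integrable factors, so Lemma~\ref{lem:ridge}(i) applies. In $\bpsi^0(\theta^\circ)$, the only terms that can fail to be square integrable are the multiples of $\bv_t\bv_t^T$. Under the fourth-moment condition, Lemma~\ref{lem:ridge}(ii) applies.
\end{proof}

\subsection{The convergence rate of the semidefinite estimator}\label{subsec:sdp}

We now turn to the estimator of \cite{zr}. Let $\theta=(Q,q)$ and $R=I$, and let $\Sigma_v$ and $\Sigma_w=\cov(\bw_t)$ be known. Extend the vectors to $\tilde\bx_t=(\bx_t,1)$, $\tilde\by_t=(\by_t,1)$, $\tilde\bw_t=(\bw_t,0)$ and $\tilde\bv_t=(\bv_t,0)$. Denote the covariances of the last two by $\tilde\Sigma_w$ and $\tilde\Sigma_v$, and put
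\[
\tilde A=\begin{bmatrix}A&d\\0&1\end{bmatrix},\qquad
\tilde B=\begin{bmatrix}B\\0\end{bmatrix},\qquad
\tilde Q=\begin{bmatrix}Q&q\\q^T&0\end{bmatrix},\qquad
\bm Y_t=\tilde\by_t\tilde\by_t^T-\tilde\Sigma_v .
\]
Let $\hat{\bm S}$ and $\hat{\bm C}_t$ be the means over the $M$ trials of $\sum_{t=\btau}^\nu\bm Y_t$ and of $\one\{\btau=t\}\bm Y_t+\one\{\btau<t\}\tilde\Sigma_w$, respectively.

The program in \cite[Sec.~5.1]{zr} has the free variables $Q$, $q$, $P_{1:\nu}$, $\eta_{1:\nu}$ and scalars $\xi_{1:\nu-1}$. We collect them in the matrices
\[
X_t=\begin{bmatrix}P_t&\eta_t\\\eta_t^T&c_t\end{bmatrix},\qquad c_\nu=0,\quad c_t=c_{t+1}-\xi_t+d^TP_{t+1}d+2\eta_{t+1}^Td .
\]
After this invertible linear change of variables, and up to a factor $2$ in the objective, the program reads
\begin{equation}\label{eq:sdp}
\begin{aligned}
\min_{\theta,\,X_{1:\nu}}\quad&\langle\tilde Q,\hat{\bm S}\rangle-\sum_{t=1}^\nu\langle X_t,\hat{\bm C}_t\rangle\\
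\text{s.t.}\quad&X_\nu=\tilde Q,\qquad
\begin{bmatrix}I&0\\0&\tilde Q-X_t\end{bmatrix}+\begin{bmatrix}\tilde B&\tilde A\end{bmatrix}^TX_{t+1}\begin{bmatrix}\tilde B&\tilde A\end{bmatrix}\succeq0,\quad t=1:\nu-1 .
\end{aligned}
\end{equation}
In addition, the original variables are bounded in norm by a constant $\varphi$. We take $\varphi$ so large that these bounds are strict at the true values.\footnote{The arXiv version of \cite{zr} also lists $P_t\succeq0$. Together with $P_\nu=Q$ this would exclude an indefinite $Q$, so we only require $P_t$ to be symmetric. If $\bar Q\succ0$, the extra constraint is inactive near the true values, and Theorem~\ref{thm:sdp} holds for both readings.}

\begin{theorem}[The conjecture of Zhang and Ringh]\label{thm:sdp}
Let $A$ be invertible, $(A,B)$ controllable, $\nu\ge n+1$, and $\cov_N(\bar\bx)\succ0$ whenever $\mP(\bN=N)>0$. Let each of the sequences $(\bw_t)$ and $(\bv_t)$ be identically distributed. If $\bm\theta^M=(\bm Q^M,\bm q^M)$ is obtained from \eqref{eq:sdp}, the following statements are equivalent:
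\begin{enumerate}[(i)]
\item $\mE\|\bw_1\|^4+\mE\|\bv_1\|^4<\infty$.
\item $\sqrt M(\bm\theta^M-\ttrue)$ has a centered Gaussian limit.
\item $\sqrt M(\bm Q^M-\bar Q)$ is bounded in probability.
\end{enumerate}
\end{theorem}

\begin{proof}
See the Appendix.
\end{proof}

Note that the initial state needs only a second moment. The conjecture thus holds for Gaussian noise, as used in the simulations of \cite{zr}. It fails, for example, for Student noise with three or four degrees of freedom, which the assumptions of \cite{zr} allow. On the same data, the estimator \eqref{eq:estimator} keeps the rate $M^{-1/2}$ as soon as $\nu\ge3$, although it is given neither covariance.

\subsection{On implementation}

Problem \eqref{eq:estimator} amounts to one positive definite linear system of size $p\times p$. It needs no Riccati iteration, no conic solver and no bound on the parameters. Forming the system takes a number of operations that is quadratic in $M$, whereas for \eqref{eq:psi0} it is linear in $M$. The estimate is not constrained to $\sF$. If $\sU=\{0\}$, it lies in $\sF$ with probability tending to one, because $\sF$ is open.

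\section{Examples}\label{sec:examples}

We show by two exact examples that neither part of Assumption~\ref{ass:horizon} can be removed. In both, $\theta=(Q,q)$, $R=I$, $d=0$, $\bN=\nu$, and $(A,B)$ is controllable. The true cost is $\bar Q=c\,e_1e_1^T$, $\bar q=0$, where $c\in\{0,1\}$. We write $\kappa=1/(1+c)$ and take
\[
\bar\bx=\bm\xi_1e_n,\qquad\bw_t=\bm\alpha_te_1+\bm\xi_{t+1}e_n,\qquad\bv_t=\bm\beta_te_n .
\]
Here all $\bm\xi_t,\bm\alpha_t,\bm\beta_t$ are independent centered Gaussian scalars, with variances $s_\xi,s_\alpha,s_\beta$. Put $\bm a_t=\kappa\bm\xi_t+\bm\alpha_t$ and $\bm b_t=\bm\xi_t+\bm\beta_t$. The pairs $(\bm a_t,\bm b_t)$ are independent and form a classical Gaussian errors-in-variables model. The two choices
\begin{equation}\label{eq:two}
(c,s_\xi,s_\alpha,s_\beta)=(0,1,1,2)\qquad\text{and}\qquad(c,s_\xi,s_\alpha,s_\beta)=(1,2,\tfrac32,1)
\end{equation}
give each pair the same covariance matrix $\left[\begin{smallmatrix}2&1\\1&3\end{smallmatrix}\right]$.

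\subsection{A horizon that is too short}\label{subsec:ex1}

Let $n\ge1$ and $2\le\nu\le n+1$. Let $B=e_1$, and let $A$ be the cyclic shift: $Ae_j=e_{j+1}$ for $j<n$, and $Ae_n=e_1$. The input at time $t$ enters the first coordinate at time $t+1$ and does not return there by time $\nu$. So the optimal input minimizes $u^2+c(e_n^Tx+u)^2$. This gives $F_te_n=\kappa e_1$ and $F_te_j=e_{j+1}$ for $j<n$. By induction,
\[
\by_t=\bm b_te_n+\sum_{j=1}^{t-1}\bm a_{t-j}e_j,\qquad t=1:\nu .
\]
The two models \eqref{eq:two} therefore produce the same distribution of the record. Hence $\bar Q_{11}=c$ cannot be estimated consistently when the noise is unknown.

On the other hand, let $\Delta=(\Delta Q,\Delta q)\in\sU$. By \eqref{eq:h}, $B^T(\Delta QF_{\nu-1}\bx_{\nu-1}+\Delta q)=0$ a.s. Taking the covariance with $\bm\xi_{\nu-1}$ gives $\kappa s_\xi B^T\Delta Qe_1=0$, so $\Delta Q_{11}=0$. By Theorem~\ref{thm:known}, $\bar Q_{11}$ can be estimated at the rate $M^{-1/2}$ when $\Sigma_v$ is known. So the bound $n+2$ is sharp for every $n$. Appending decoupled, unexcited coordinates with $A=0$ and $B=I$ shows that $\rank A+2$ is sharp for every positive rank.

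\subsection{A singular system matrix}\label{subsec:ex2}

Let $n=2$, $A=e_1e_2^T$ and $B=I$, and let $\nu\ge2$ be arbitrary. Both $\ker A$ and $\im A$ are spanned by $e_1$, and $(I+\bar Q)e_1=(1+c)e_1$. So Assumption~\ref{ass:horizon}(a) fails. By \eqref{eq:riccati}, every $\bar P_t$ is diagonal with first entry $c$, and $F_t=\kappa A$. Thus
\[
\by_1=\bm b_1e_2,\qquad\by_t=\bm a_{t-1}e_1+\bm b_te_2,\quad t=2:\nu .
\]
Again the models \eqref{eq:two} cannot be told apart, while the argument above gives $\Delta Q_{11}=0$ for $\Delta\in\sU$. Here, knowledge of the noise is needed however long the horizon is.

\section{Conclusion}\label{sec:conclusion}

Under Assumption~\ref{ass:horizon}, unknown noise does not reduce what can be learned about an indefinite linear-quadratic cost, whatever the excitation. With identically distributed observation errors, a convex quadratic program recovers every identifiable linear functional at the optimal rate under finite variances alone. The semidefinite estimator of Zhang and Ringh attains this rate exactly when the noises have finite fourth moments.

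We have not described the identified set when $\Sigma_v$ is unknown and Assumption~\ref{ass:horizon} fails; the examples only show that it can be larger than $\sA\cap\sF$. Our optimality statement concerns the order in $M$ and $\delta$. It does not concern the asymptotic variance or the dependence on $n$ and $\nu$, and we have not tested the estimators numerically.

\appendix
\section{Deferred proofs}

\begin{proof}[Proof of Proposition~\ref{prop:generic}]
We may assume that $A$ is singular. Let the columns of $U$ and $W$ be bases of $\ker A$ and $\ker A^T$, and put $Y=B\bar R^{-1}B^TW$. Assumption~\ref{ass:horizon}(a) holds if $\det(W^TU+Y^T\bar QU)\ne0$. Considering the terms of highest degree, it suffices to find one $Q\in\mS^n$ for which $Y^TQU$ is invertible.

Since $\rank[A\ B]=n$, the matrix $B^TW$ has full column rank. Hence $W^TY\succ0$, and $Y$ has full column rank. The singular value decomposition gives orthonormal bases $(u_i)$ of $\im U$ and $(y_i)$ of $\im Y$ with $y_i^Tu_j=0$ for $i\ne j$ and $y_i^Tu_i\ge0$. For $Q=\sum_i(u_i+y_i)(u_i+y_i)^T$, the matrix $(y_i^TQu_j)$ is diagonal with entries $(1+y_i^Tu_i)^2>0$.
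\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:point}]
The matrices $F_t$ are invertible by Lemma~\ref{lem:injective}, so $\Sigma_t^\nu\succ0$ implies $\Sigma_{t+1}^\nu\succ0$. In case (a), $\Sigma_1^\nu\succ0$, and in case (b), $\Sigma_2^\nu\succ0$. In case (c),
\[
\im\Sigma_{t+1}^\nu\supset F_t\im\Sigma_t^\nu+\im B=A\im\Sigma_t^\nu+\im B,
\]
so controllability gives $\Sigma_{n+1}^\nu\succ0$. In all cases, $\Sigma_t^\nu\succ0$ for $t\ge\nu-n$.

Let $\Delta\in\sU$, and let $(\Delta Q,\Delta q)$ be the corresponding change of the weights. Define affine maps by
\[
\phi_\nu(x)=\Delta Qx+\Delta q,\qquad\phi_t(x)=\phi_\nu(x)+A^T\phi_{t+1}(F_tx+f_t).
\]
Since $h_t(\ttrue;\cdot)\equiv0$, \eqref{eq:h} gives $h_t(\ttrue+\Delta;x)=B^T\phi_{t+1}(F_tx+f_t)$. For $t\ge\nu-n$, this affine function vanishes a.s.\ at a random point with positive definite covariance, so it vanishes identically. This proves the case $j=0$ of the claim
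\[
(A^jB)^T\phi_t\equiv0\qquad\text{for }t=\nu-n+1+j:\nu .
\]
Suppose that the claim holds for some $j\le n-2$. Multiply the recursion for $\phi_t$ by $(A^jB)^T$, for $t=\nu-n+1+j:\nu-1$. Since $F_t$ is invertible, we get $(A^{j+1}B)^T\phi_{t+1}\equiv0$, which is the claim for $j+1$. Thus $(A^jB)^T\phi_\nu\equiv0$ for $j=0:n-1$. By controllability, $\Delta Q=0$ and $\Delta q=0$, and hence $\Delta=0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:ridge}]
Write $\hat\bpsi(\theta)=\hGam\theta-\hat{\bm g}$, $\lambda=K^{-3/4}$, $\be=\that-\theta^\circ$ and $\br=\hat\bpsi(\theta^\circ)$. Note that $\ker\Gamma=\sU$ and $\Pi\be=\Pi(\that-\ttrue)$. By the law of large numbers in Hilbert space, $\hGam\pto\Gamma$ and $\br\pto0$. Moreover, $\hGam(I-\Pi)$ is a mean of centered square-integrable terms, so it is $O_p(K^{-1/2})$. Comparing the objective at $\that$ and at $\theta^\circ$, and setting its gradient to zero, we obtain
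\begin{align}
\|\hGam\be+\br\|^2+\lambda\|\that\|^2&\le\|\br\|^2+\lambda\|\theta^\circ\|^2,\label{eq:basic}\\
\hGam^*(\hGam\be+\br)+\lambda\that&=0.\label{eq:normal}
\end{align}

(i) By \eqref{eq:basic}, $\hGam\be\pto0$ and $\be=o_p(K^{3/8})$. Hence $\hGam(I-\Pi)\be\pto0$, and so $\hGam\Pi\be\pto0$. Since $\Gamma$ is injective on $\sU^\perp$ and $\hGam\pto\Gamma$, it follows that $\Pi\be\pto0$.

(ii) Now $\br=O_p(K^{-1/2})$, so \eqref{eq:basic} gives $\|\that\|^2\le\|\theta^\circ\|^2+o_p(1)$. As $\Pi\that\pto\theta^\circ$, we get $(I-\Pi)\that\pto0$, and thus $\be\pto0$. Multiplying \eqref{eq:normal} by $\Pi$ yields
\[
\Pi\hGam^*\hGam\Pi\be=-\Pi\hGam^*\br-\Pi\hGam^*\hGam(I-\Pi)\be-\lambda\Pi\that=-\Gamma^*\br+o_p(K^{-1/2}).
\]
Therefore $\Pi\be=-\Gamma^\dagger\br+o_p(K^{-1/2})$, where $\Gamma^\dagger=(\Gamma^*\Gamma)^\dagger\Gamma^*$. The central limit theorem in $\mR^p$ gives the claim.

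(iii) Let $\bm\gamma=(\|\hGam-\Gamma\|_{\mathrm{HS}}^2+\|\hat{\bm g}-\mE\bm g\|^2)^{1/2}$. Then $\mE\bm\gamma^2\le V/K$, and
\[
\|\hat\bpsi(\theta)-\mE\bpsi(\theta)\|\le\bm\gamma(1+\|\theta\|^2)^{1/2}\qquad\text{for all }\theta .
\]
By Markov's inequality, $\bm\gamma^2\le V/(\delta K)\le\lambda$ with probability at least $1-\delta$. On this event $\|\br\|^2\le\lambda b^2$, so \eqref{eq:basic} gives $1+\|\that\|^2\le2b^2$ and $\|\hat\bpsi(\that)\|^2\le2\lambda b^2$. Rewrite \eqref{eq:normal} as
\[
\Gamma^*\Gamma\be=-\Gamma^*\big(\hat\bpsi(\that)-\Gamma\be\big)-(\hGam-\Gamma)^*\hat\bpsi(\that)-\lambda\that .
\]
Here $\|\hat\bpsi(\that)-\Gamma\be\|\le\sqrt2\,b\bm\gamma$, and each of the last two terms has norm at most $\sqrt2\,b\lambda$. Applying $(\Gamma^*\Gamma)^\dagger$ gives $\|\Pi\be\|\le\sqrt2\,b(\bm\gamma/\sigma+2\lambda/\sigma^2)$, which implies \eqref{eq:finite}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:rate}]
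(i) For large $C$, each block has $K\ge\max\{1,(4V)^4\}$ pairs. By \eqref{eq:finite} with failure probability $1/4$, each block estimate has error at most $2\sqrt2\,b(\sqrt V/\sigma+1/\sigma^2)K^{-1/2}$ with probability at least $3/4$. This bound is at most $Cr$ for large $C$. By Hoeffding's inequality, at least half of the blocks fail with probability at most $\exp(-\ell/8)\le\delta$.

(ii) For small $s$, the parameter $\ttrue+sa$ lies in $\sF$. Run both models with the same $(\bar\bx,\bN,\bw_{1:\nu-1})$. Given $\bN$, the states are affine functions of $(\bar\bx,\bw_{1:\nu-1})$ whose coefficients are smooth in $s$. So the mean squared distance between the two state trajectories is $O(s^2)$. Given $(\bar\bx,\bN,\bw_{1:\nu-1})$, the two records are Gaussian, with these trajectories as means and with the same nonsingular covariance. By convexity of the Kullback--Leibler divergence, the divergence between the distributions of $M$ records is at most $C_1Ms^2$, for some $C_1>0$.

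The two-point bound \cite[Thm.~2.2]{tsybakov} states that any test between two distributions with divergence at most $D$ errs with probability at least $\frac14\exp(-D)$ under one of them. An estimator with error less than $s/2$ yields a correct test. Take $s=2cr$ with $4C_1c^2=1/3$; this $s$ is small if $C$ is large. The error probability is then at least $\frac14\delta^{1/3}\ge\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sdp}]
We first eliminate the matrices $X_t$. We then compute the Hessian and the gradient of the remaining function of $\theta$.

\emph{Step 1: elimination.} For $\theta\in\sF$, define symmetric matrices by $\tilde P_\nu(\theta)=\tilde Q$ and
\[
z^T\tilde P_t(\theta)z=\min_u\big\{\|u\|^2+z^T\tilde Qz+(\tilde Az+\tilde Bu)^T\tilde P_{t+1}(\theta)(\tilde Az+\tilde Bu)\big\},\qquad z\in\mR^{n+1}.
\]
Their upper left blocks are the matrices $P_t$ of \eqref{eq:riccati}. So the minimum exists, since $\mfR_t\succ0$, and $\tilde P_t$ is smooth on $\sF$. On a small closed ball $\mathscr B\subset\sF$ centered at $\ttrue$, the point $(\theta,\tilde P_{1:\nu}(\theta))$ is feasible for \eqref{eq:sdp}, including the norm bounds. By backward induction, every feasible $(\theta,X_{1:\nu})$ with $\theta\in\mathscr B$ satisfies $X_t\preceq\tilde P_t(\theta)$.

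The sample mean of $\one\{\btau=t\}\bm Y_t$ is a.s.\ zero if $\mP(\btau=t)=0$. Otherwise it converges to $\mE[\one\{\btau=t\}\tilde\bx_t\tilde\bx_t^T]\succ0$. Hence, with probability tending to one, $\hat{\bm C}_t\succeq0$ for all $t$. The infimum of the objective of \eqref{eq:sdp} over $X_{1:\nu}$ is a convex function of $\theta$. On this event, it agrees on $\mathscr B$ with
\[
\bm\Phi_M(\theta)=\langle\tilde Q,\hat{\bm S}\rangle-\sum_{t=1}^\nu\langle\tilde P_t(\theta),\hat{\bm C}_t\rangle .
\]
Let $\Phi=\mE\bm\Phi_M$ and $C_t=\mE\hat{\bm C}_t$. By the law of large numbers, $\nabla^2\bm\Phi_M\pto\nabla^2\Phi$ uniformly on $\mathscr B$.

\emph{Step 2: the Hessian.} Let $\tilde K_t$ be the minimizing gain above, and let $\tilde F_t=\tilde A+\tilde B\tilde K_t$. Then
\[
\tilde P_t=\tilde Q+\tilde K_t^T\tilde K_t+\tilde F_t^T\tilde P_{t+1}\tilde F_t,\qquad\tilde K_t+\tilde B^T\tilde P_{t+1}\tilde F_t=0 .
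\]
Fix a direction $\Delta=(\Delta Q,\Delta q)$, and let $\tilde\Delta$ be the corresponding change of $\tilde Q$. Denote the first and second derivatives of $\tilde P_t$ in this direction by $D_t$ and $\dot D_t$. Differentiating the two identities shows that $\tilde K_t$ has derivative $-\mfR_t^{-1}\tilde B^TD_{t+1}\tilde F_t$, and that
\begin{equation}\label{eq:D}
D_\nu=\tilde\Delta,\qquad D_t=\tilde\Delta+\tilde F_t^TD_{t+1}\tilde F_t .
\end{equation}
Differentiating once more gives $\dot D_\nu=0$ and
\[
\dot D_t=\tilde F_t^T\dot D_{t+1}\tilde F_t-2W_t,\qquad W_t=\tilde F_t^TD_{t+1}\tilde B\mfR_t^{-1}\tilde B^TD_{t+1}\tilde F_t\succeq0 .
\]
From now on, everything is evaluated at $\ttrue$. There $\tilde F_t=\left[\begin{smallmatrix}F_t&f_t\\0&1\end{smallmatrix}\right]$ is invertible. The matrices $Z_t=\mE[\one\{\btau\le t\}\tilde\bx_t\tilde\bx_t^T]$ satisfy $Z_1=C_1\succ0$ and $Z_{t+1}=\tilde F_tZ_t\tilde F_t^T+C_{t+1}$, so they are positive definite. For $H=\nabla^2\Phi(\ttrue)$, summation by parts gives
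\[
H[\Delta,\Delta]=-\sum_{t=1}^\nu\langle\dot D_t,C_t\rangle=2\sum_{t=1}^{\nu-1}\langle W_t,Z_t\rangle\ge0 .
\]
Suppose that this is zero. Then $\tilde B^TD_{t+1}=0$ for $t=1:\nu-1$. So $\tilde F_t$ can be replaced by $\tilde A$ in \eqref{eq:D}, and $D_{\nu-j}=\sum_{i=0}^j(\tilde A^i)^T\tilde\Delta\tilde A^i$. Taking differences gives $(\tilde A^j\tilde B)^T\tilde\Delta\tilde A^j=0$ for $j=0:\nu-2$. Since $\tilde A$ is invertible and $\nu\ge n+1$, we get $(A^jB)^T[\Delta Q\ \ \Delta q]=0$ for $j=0:n-1$. By controllability, $\Delta=0$. Thus $H\succ0$, and we shrink $\mathscr B$ so that $\nabla^2\Phi\succeq H/2$ on it.

\emph{Step 3: the gradient.} The gradient $\hat\bs=\nabla\bm\Phi_M(\ttrue)$ is the mean of $M$ independent copies of the linear form
\[
\bs[\Delta]=\sum_{t=\btau}^\nu\langle\bm E_t,\bm Y_t\rangle-\sum_{t=\btau}^{\nu-1}\langle D_{t+1},\tilde\Sigma_w\rangle,\qquad\bm E_t=\tilde\Delta-\one\{\btau=t\}D_t .
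\]
By \eqref{eq:D},
\[
\sum_{t=\btau}^\nu\tilde\bx_t^T\bm E_t\tilde\bx_t=\sum_{t=\btau}^{\nu-1}\big(\tilde\bx_{t+1}^TD_{t+1}\tilde\bx_{t+1}-\tilde\bx_t^T\tilde F_t^TD_{t+1}\tilde F_t\tilde\bx_t\big).
\]
Inserting $\tilde\bx_{t+1}=\tilde F_t\tilde\bx_t+\tilde\bw_t$ and $\tilde\by_t=\tilde\bx_t+\tilde\bv_t$, we find
\begin{equation}\label{eq:score}
\begin{aligned}
\bs[\Delta]={}&2\sum_{t=\btau}^{\nu-1}\tilde\bw_t^TD_{t+1}\tilde F_t\tilde\bx_t+2\sum_{t=\btau}^{\nu}\tilde\bv_t^T\bm E_t\tilde\bx_t\\
&+\sum_{t=\btau}^{\nu-1}\langle D_{t+1},\tilde\bw_t\tilde\bw_t^T-\tilde\Sigma_w\rangle+\sum_{t=\btau}^{\nu}\langle\bm E_t,\tilde\bv_t\tilde\bv_t^T-\tilde\Sigma_v\rangle .
\end{aligned}
\end{equation}
All terms are centered, so $\hat\bs\pto0$. The terms in the first line are products of independent square-integrable factors, so that line is always square integrable.

By Steps 1 and 2, with probability tending to one, $\nabla^2\bm\Phi_M\succeq H/4$ on $\mathscr B$. Its minimizer over $\mathscr B$ is then unique and lies within $O(\|\hat\bs\|)$ of $\ttrue$, so it is interior with probability tending to one. A strict local minimizer of a convex function is its only global minimizer. Hence this point is $\bm\theta^M$. Integrating the Hessian along the segment from $\ttrue$ to $\bm\theta^M$ gives, with probability tending to one,
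\begin{equation}\label{eq:linear}
\bm H_M(\bm\theta^M-\ttrue)=-\hat\bs,\qquad\text{where }\bm H_M\pto H\succ0 .
\end{equation}

\emph{Step 4: the equivalences.} Under (i), $\bs$ is square integrable by \eqref{eq:score}. Then \eqref{eq:linear} gives (ii), with limit covariance $H^{-1}\cov(\bs)H^{-1}$. Clearly, (ii) implies (iii).

Assume (iii). If $\Delta Q=0$, the upper left $n\times n$ blocks of all $D_t$ and $\bm E_t$ vanish by \eqref{eq:D}, and so does the second line of \eqref{eq:score}. Hence the $q$-component of $\hat\bs$ is $O_p(M^{-1/2})$. The $q$-rows of \eqref{eq:linear} and (iii) then give $\bm q^M-\bar q=O_p(M^{-1/2})$. By \eqref{eq:linear}, $\hat\bs=O_p(M^{-1/2})$.

Now take $\Delta=(I,0)$. Let $\phi$ be the characteristic function of $\bs[\Delta]$, and let $\bs'$ be an independent copy of $\bs$. The sequence $\sqrt M\hat\bs[\Delta]$ is tight, so its characteristic functions are equicontinuous at zero. Thus there is $\omega>0$ with $|\phi(\omega/\sqrt M)|^{2M}\ge1/2$ for all $M$. Using $1-x\le-\log x$, we obtain
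\[
M\,\mE\Big[1-\cos\frac{\omega(\bs[\Delta]-\bs'[\Delta])}{\sqrt M}\Big]=M\big(1-|\phi(\omega/\sqrt M)|^2\big)\le\log2 .
\]
By Fatou's lemma, $\bs[\Delta]-\bs'[\Delta]$ is square integrable. A finite sum of independent variables is square integrable only if each summand is. So $\bs[\Delta]$ is square integrable, and hence so is the second line of \eqref{eq:score}. Given $\bN=\nu$, the terms in that line are independent, and they include $\|\bw_{\nu-1}\|^2-\tr\Sigma_w$ and $\|\bv_\nu\|^2-\tr\Sigma_v$. Both are therefore square integrable, which is (i).
\end{proof}

\end{document}
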